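\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\mindeg}{\mathrm{mindeg}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Product decompositions in bounded rank]{An elementary proof of the product decomposition theorem for simple groups of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20D06, 20D40, 20G40}
\keywords{Conjugacy, quasirandom group, product decomposition, simple group}

\begin{abstract}
Gill, Pyber, Short and Szab\'o showed that a finite simple group $G$ of Lie type and rank $r$ can be written as a product of $O_r(\log|G|/\log|S|)$ conjugates of any subset $S$ with $|S|\ge2$. We give a short proof that needs neither the Product theorem nor bounds on character ratios. It uses only two properties of $G$: that it is simple, and that it has no nontrivial representation of small degree.
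\end{abstract}

\maketitle

\section{Introduction}

This note concerns a problem posed by Liebeck, Nikolov and Shalev \cite{lns}. Simple groups are nonabelian throughout.

\begin{conj}\label{c: lns}
Every finite simple group $G$ can be written as a product of at most $c\log|G|/\log|S|$ conjugates of any subset $S$ with $|S|\ge2$, where $c$ is an absolute constant.
\end{conj}

For unions of conjugacy classes this is an earlier theorem of Liebeck and Shalev \cite{lieshal}. The whole conjecture has since been proved by Gill, Lifshitz, Pyber and Szab\'o \cite{glps} and Lifshitz \cite{lif}. Our aim is a simpler proof of the bounded rank case, which is the main theorem of Gill, Pyber, Short and Szab\'o \cite{gpss}.

\begin{thm}\label{t: main}
For each positive integer $r$ there is a constant $c(r)$ with the following property. Let $G$ be a finite simple group of Lie type of rank $r$, and let $S\subseteq G$ with $|S|\ge2$. Then $G=S^{g_1}\cdots S^{g_N}$ for some $g_1,\dots,g_N\in G$ and some $N\le c(r)\log|G|/\log|S|$.
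\end{thm}

Here $S^g=g^{-1}Sg$ for $g\in G$, whereas for a positive integer $m$ the symbol $S^m$ means the $m$-fold product set. We call $S$ \emph{normal} if $S^g=S$ for all $g$, and \emph{symmetric} if $S^{-1}=S$. The conjugacy class of $x$ is $x^G$.

The two earlier routes to Theorem~\ref{t: main} each rest on a deep theorem. The proof in \cite{gpss} uses the Product theorem \cite{bgt,ps}, along with $\frac32$-generation, an inequality of Petridis and a separate argument for small sets. Lifshitz \cite{lif} obtains growth in bounded rank from a generalised Frobenius formula and Gluck's bound $|\chi(g)|\le q^{-c}\chi(1)$ for $g\ne1$ and nontrivial irreducible $\chi$ \cite{gluck}. His deduction is short, but the weight is carried by Gluck's theorem, whose proof is a long analysis of the groups of Lie type.

We use none of these tools, and we treat all sizes of $S$ and all fields at once. Let $\mindeg(G)$ be the least degree of a nontrivial complex irreducible representation of $G$. Beyond basic representation theory, the only result that we quote is the classical fact that groups of bounded rank satisfy
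\begin{equation}\label{e: qr}
|G|\le\mindeg(G)^d
\end{equation}
for a bounded integer $d$. This fact is also used in \cite{gpss}. Given a positive integer $d$, put
\[
k=13^{3d}d,\qquad \varepsilon=\frac1{9dk}.
\]
Theorem~\ref{t: main} follows in a few lines from the next result.

\begin{thm}\label{t: growth}
Let $G$ be a finite simple group satisfying \eqref{e: qr}, and let $B,S\subseteq G$ with $B\neq\emptyset$ and $|S|\ge2$. Then $|BS^g|\ge|B||S|^{\varepsilon}$ for some $g\in G$, or $G$ is a product of $3k$ conjugates of $B$.
\end{thm}

Averaging reduces this in turn to a statement about normal subsets.

\begin{thm}\label{t: normal}
Let $G$ be a finite simple group satisfying \eqref{e: qr}, and let $T$ be a symmetric normal subset with $1\in T\ne\{1\}$. Then $T^k=G$.
\end{thm}

For groups of Lie type, both statements are known with far better constants: see \cite{glps,lif} for the first and \cite{egh,ll,lieshal} for the second. The main point of this note is the direct proof of Theorem~\ref{t: normal} in Section~\ref{s: normal}, which we have not found in the literature. We pass to a power $M$ of $T$ that grows slowly, and show that the elements which are ``central modulo $M^6$'' form a normal subgroup. By simplicity, $M^6$ then contains every commutator. The argument is in the spirit of the pivot arguments of sum-product theory \cite{bkt,helfgott}.

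The reduction in Section~\ref{s: growth} is a variant of the second moment argument of \cite{glps,lif}, which shows that a set that fails to grow is correlated with a translate of a conjugacy class. The idea of transferring growth from a class to its dense subsets appears in \cite{glps} and in work of Dona \cite{dona}. Our constants depend on the rank, so we do not recover Conjecture~\ref{c: lns} itself.

\section{Proof of Theorem~\ref{t: normal}}\label{s: normal}

In this section and the next, $G$ is a finite simple group satisfying \eqref{e: qr}, and $D=\mindeg(G)$. We start with two standard facts, whose proofs we include for completeness. The first is the Gowers trick \cite{gowers,np}. The second comes from Frobenius's formula for commutators; compare \cite[Lemma~4.3]{sabatini}.

\begin{prop}\label{p: standard}
\textup{(i)} If $Y\subseteq G$ and $|Y|\ge|G|/D^{1/3}$, then $Y^3=G$.

\textup{(ii)} Each element of $G$ is a product of $d$ commutators.
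\end{prop}

\begin{proof}
Let $\mu$ be a probability measure on $G$. For an irreducible unitary representation $\rho$ of degree $n_\rho$, put $F_\rho=\sum_x\mu(x)\rho(x)$. By Fourier inversion,
\[
|G|\,\mu^{*j}(g)=1+\sum_{\rho\ne1}n_\rho\tr\big(F_\rho^j\rho(g)^{-1}\big).
\]
It is enough to show that the sum on the right has absolute value less than $1$ for a suitable $\mu$ and $j$.

(i) Let $\mu$ be uniform on $Y$ and let $j=3$. In the Hilbert--Schmidt norm, Plancherel's identity gives $\sum_{\rho\neq1}n_\rho\|F_\rho\|^2=|G|/|Y|-1<D^{1/3}$. In particular $\|F_\rho\|<D^{-1/3}$ for $\rho\ne1$. The absolute value of the sum is therefore at most $\sum_{\rho\ne1}n_\rho\|F_\rho\|^3<1$.

(ii) Let $\mu$ be the distribution of $x^{-1}x^y$ for independent uniform $x,y\in G$, and let $j=d$. Let $\chi$ be the character of $\rho$. By Schur's lemma, averaging over $y$ shows that $F_\rho$ is the mean of $\chi(x)\rho(x)^{-1}/n_\rho$. This mean is a scalar matrix of trace $1/n_\rho$, so $F_\rho=n_\rho^{-2}I$. The absolute value of the sum is therefore at most $\sum_{\rho\ne1}n_\rho^{2-2d}<|G|D^{-2d}<1$.
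\end{proof}

The following lemma is the key step. It says that a conjugacy class which is fairly narrow, as measured by a slowly growing normal set, is in fact half as wide.

\begin{lem}\label{l: gap}
Let $M$ be a nonempty symmetric normal subset of $G$ such that $|M^{13}|\le D^{1/3}|M|$. If $x^G\subseteq xM^{12}$, then $x^G\subseteq xM^6$.
\end{lem}

\begin{proof}
The sets $x^gM$, for $g\in G$, all have size $|M|$ and lie in $xM^{13}$. Hence there is an element $w$ for which $X=\{g\in G: w\in x^gM\}$ satisfies
\[
|X|\ge\frac{|G||M|}{|M^{13}|}\ge\frac{|G|}{D^{1/3}}.
\]
Fix $h\in X$ and put $Y=Xh^{-1}$. For $g\in X$ we have $x^g\in wM\subseteq x^hM^2$. Conjugating by $h^{-1}$, we see that $x^y\in xM^2$ for all $y\in Y$. As $M$ is normal, it follows that for $y_1,y_2,y_3\in Y$,
\[
x^{y_1y_2y_3}\in x^{y_2y_3}M^2\subseteq x^{y_3}M^4\subseteq xM^6.
\]
But $Y^3=G$ by Proposition~\ref{p: standard}(i).
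\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: normal}]
Consider the sets $T^{13^i}$ for $i=0,1,\dots,3d$. If the size increased by a factor greater than $D^{1/3}$ at every step, then the last set would have more than $D^d\ge|G|$ elements. So for some $i<3d$ the set $M=T^{13^i}$ satisfies the hypothesis of Lemma~\ref{l: gap}. Define
\[
H=\{x\in G: x^G\subseteq xM^6\}.
\]
This set is normal, because $M$ is. It contains $M$, since for $x\in M$ we have $x^G\subseteq M\subseteq xM^2\subseteq xM^6$. If $x,y\in H$, then
\[
(xy)^G\subseteq x^Gy^G\subseteq xM^6yM^6=xyM^{12},
\]
and so $xy\in H$ by Lemma~\ref{l: gap}. Thus $H$ is a nontrivial normal subgroup, and $H=G$.

This means that every commutator $x^{-1}x^g$ lies in $M^6$. By Proposition~\ref{p: standard}(ii), $G=M^{6d}\subseteq T^k$.
\end{proof}

\section{Proof of Theorem~\ref{t: growth}}\label{s: growth}

Fix a nonempty subset $B$ of $G$. For $z\in G$, define
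\[
p(z)=\frac1{|G|}\sum_{g\in G}\frac{|Bz^g\cap B|}{|B|}.
\]
This is the probability that $bz^g\in B$ when $b\in B$ and $g\in G$ are independent and uniform. Note that $p$ is a class function, that $p(z^{-1})=p(z)$, and that $p(1)=1$. If $B$ fails to grow, then $p$ is large at some other point as well.

\begin{lem}\label{l: overlap}
Let $S\subseteq G$ have size $s\ge2$, and let $1\le K\le\sqrt s$. If $|BS^g|\le K|B|$ for all $g\in G$, then $p(z)\ge K^{-3}$ for some $z\neq1$.
\end{lem}

\begin{proof}
The $s$ sets $Bx^g$, for $x\in S$, have union $BS^g$. Applying the Cauchy--Schwarz inequality to the sum of their indicator functions gives
\[
\sum_{x,y\in S}|B(xy^{-1})^g\cap B|=\sum_{x,y\in S}|Bx^g\cap By^g|\ge\frac{s^2|B|^2}{|BS^g|}\ge\frac{s^2|B|}{K}.
\]
Put $\alpha=\max_{z\ne1}p(z)$. Averaging over $g$, we get $s+s(s-1)\alpha\ge s^2/K$. Hence
\[
\alpha\ge\frac{s-K}{K(s-1)}\ge\frac1{K^3},
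\]
where the last step holds because
\[
K^2(s-K)-(s-1)=(K-1)\big((s-K^2)+(sK-K-1)\big)\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: growth}]
Put $K=|S|^\varepsilon$, and suppose that $|BS^g|<K|B|$ for all $g$. The set
\[
T=\{z\in G: p(z)\ge K^{-3}\}
\]
is normal and symmetric, contains $1$, and differs from $\{1\}$ by Lemma~\ref{l: overlap}. So $T^k=G$ by Theorem~\ref{t: normal}.

Choose $b\in B$ and $g\in G$ independently and uniformly, and let $Z=gb^{-1}Bg^{-1}$. An element $z$ lies in $Z$ exactly when $bz^g\in B$, which happens with probability $p(z)$. Let $Z_1,\dots,Z_k$ be independent copies of $Z$. Each element of $G$ can be written as $z_1\cdots z_k$ with all $z_i\in T$, so it lies in $Z_1\cdots Z_k$ with probability at least $K^{-3k}$. Consequently some outcome $Y=Z_1\cdots Z_k$ has
\[
|Y|\ge\frac{|G|}{K^{3k}}=\frac{|G|}{|S|^{1/(3d)}}\ge\frac{|G|}{D^{1/3}},
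\]
and $Y^3=G$ by Proposition~\ref{p: standard}(i).

We have now written $G$ as a product of $3k$ sets of the form $uBv$, with $u,v\in G$. Repeated use of $uB=B^{u^{-1}}u$ turns this product into $B^{g_1}\cdots B^{g_{3k}}w$ for some $g_1,\dots,g_{3k},w\in G$. Multiplying on the right by $w^{-1}$ finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{t: main}}\label{s: main}

Lie theory enters only through the next statement. It is a weak form of the degree bounds of Landazuri and Seitz \cite{landseitz}; see \cite[Theorem~5.3.9 and Table~5.3.A]{kl}. For a group over $\mathbb{F}_q$ those bounds give $\mindeg(G)\ge q^{1/3}$, while the order formulae give $|G|\le q^a$ with $a$ depending only on the rank.

\begin{prop}\label{p: landseitz}
For each $r$ there is a positive integer $d=d(r)$ such that \eqref{e: qr} holds for every finite simple group of Lie type of rank $r$.
\end{prop}

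\begin{proof}[Proof of Theorem~\ref{t: main}]
Take $d$ from Proposition~\ref{p: landseitz}, and let $k$ and $\varepsilon$ be as in the introduction. Consider the positive integers $m$ for which some product $B$ of $m$ conjugates of $S$ has $|B|\ge|S|^{\varepsilon m}$. One such integer is $m=1$, and all of them satisfy
\[
m\le\frac{\log|G|}{\varepsilon\log|S|}.
\]
Choose the largest $m$, and a corresponding $B$. By maximality,
\[
|BS^g|<|S|^{\varepsilon(m+1)}\le|B||S|^\varepsilon\quad\text{for all }g\in G.
\]
By Theorem~\ref{t: growth}, $G$ is a product of $3k$ conjugates of $B$, and therefore of $3km$ conjugates of $S$. This proves the theorem with $c(r)=3k/\varepsilon=27\cdot13^{6d}d^3$.
\end{proof}

\end{document}
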